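\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\statement}[2]{\par\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\newcommand{\pf}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\dashv$\par\vspace{2ex}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\red}{\twoheadrightarrow}

\begin{document}

\title{Circuits in Planar Lambda Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper proves that conversion in the planar lambda
calculus is complete for polynomial time. This was conjectured by
Das, Mazza, Nguyen and Zeilberger, who outlined a tentative proof.
It is shown moreover that the problem remains complete in two much
smaller fragments: the terms built by application from the
composition combinator $\B$ alone, and the planar terms without
closed proper subterms. The proofs are based on a description of
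head reduction as the insertion of brackets into a fixed sequence of
instructions. A bit is represented by the presence or absence of one
pair of brackets.
\end{abstract}

\section{Introduction}

Our aim is to determine how much computation is left in the lambda
calculus when variables may be neither copied, nor discarded, nor
permuted. We will see that all of polynomial time is left, and that
it is present already in terms that do nothing but insert brackets.

Without copying and discarding one has the linear lambda calculus.
Its terms get shorter when they are reduced, so their normal forms
can be computed in polynomial time. Mairson proved in \cite{M04} that
conversion of linear terms is $\PT$-complete (for another proof, see
\cite{M15}). Without permuting as well, one has the planar lambda
calculus. It is the term calculus of implication in a noncommutative
logic of the kind introduced in \cite{L58}, and it is connected with
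Temperley--Lieb diagrams and with planar maps (see \cite{A07},
\cite{ZG15} and \cite{Z16}).

Mairson's two truth values differ by a permutation, so his proof does
not apply to planar terms. In a typed setting planarity is known to
reduce expressive power (see \cite{NP20}). Das, Mazza, Nguyen and
Zeilberger nevertheless conjecture in \cite{DMNZ} that conversion of
planar terms is $\PT$-complete. They report that the proof they had
announced in \cite{Z21} has a serious flaw, which concerns the
copying of a truth value. They then outline a second reduction, from
topologically ordered circuits to operations on vectors of truth
values, and they describe it as tentative. This is the earlier work
closest to ours. We start from the same circuit problem, but we
neither use nor dispute their encoding.

We prove that each of the following problems is $\PT$-complete, for
$\beta$-conversion as well as for $\beta\eta$-conversion. Here $\B$
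is $\lambda xyz.x(yz)$ and $\I$ is $\lambda x.x$.
\begin{itemize}
\item[(1)] Is a given term built by application from $\B$ and $\I$
convertible with $\B$?
\item[(2)] Are two given terms built by application from $\B$ alone
convertible?
\item[(3)] Are two given planar terms without closed proper subterms
convertible?
\end{itemize}
Each of these results implies the conjecture. None of them would
follow from the outline in \cite{DMNZ}. The truth values used there
are $\lambda kf.kf\I$ and $\lambda kf.k\I f$, whose normal forms have
closed proper subterms, and such terms are not available in the three
fragments.

Problem (2) is the word problem for the combinator $\B$. Ikebuchi and
Nakano \cite{IN20}, building on work of Curry and Statman, give an
equational axiomatization and a decision procedure for it. We know of
no earlier hardness result for this problem. The terms in (3) are
those whose associated planar maps have no bridges (see \cite{Z16}).
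To the best of our recollection, the idea of asking about the
complexity of bridgeless terms is from the talk \cite{Z21}. We know
of no earlier hardness result for terms that are both planar and
bridgeless.

The idea of our proofs can be seen in the two reductions
\[
\B\B\;\I\;\I\;x\,y\,z\;\red\;x\,y\,z,\hspace{4em}
\B\B\;(\I\;\I)\;x\,y\,z\;\red\;x\,(y\,z).
\]
The term $\B\B$ brackets together its third and fourth arguments. The
brackets around $\I\,\I$ change the numbering of the arguments, and
thereby they change the place where the new brackets fall. So one bit
has been transmitted to the right. It can be transmitted to any
distance and to any number of places, and nothing in between is
disturbed. This is why we need no device for crossing wires or for
copying terms. Two bits transmitted to the same place will turn out
to compute an implication.

Sections 2 and 3 fix the terminology and describe head reduction.
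Section~4 contains the simulation of circuits, and the last three
sections apply it to the three problems. We rely only on the
Church--Rosser theorems for $\beta$ and $\beta\eta$ (see \cite{B84})
and on the $\PT$-completeness of the circuit value problem, which is
stated in Section~4.

\section{Planar terms}

Application associates to the left, and terms are taken up to
renaming of bound variables. We write $\red$ for $\beta$-reduction in
any number of steps.

A term is \emph{linear} when every $\lambda$ in it binds exactly one
occurrence of a variable, and no variable has more than one free
occurrence. A linear term is \emph{planar} when, in each of its
subterms $\lambda x.M$, the occurrence of $x$ is the rightmost free
occurrence of a variable in $M$. (These are the terms derivable in
\cite{DMNZ} without the rule of exchange.) So $\lambda xy.fxy$ is
planar, while $\lambda xy.fyx$ is not. A term is \emph{bridgeless}
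when none of its proper subterms is closed.

A $\B\I$-\emph{term} is a term built from $\B$ and $\I$ by
application, and a $\B$-\emph{term} is one built from $\B$ alone.
These terms are closed and planar.

A step of $\beta$-reduction or $\eta$-reduction takes a linear term
to a shorter linear term. Hence normal forms of linear terms exist
and can be computed in polynomial time. By the Church--Rosser
theorems, the relations $=_\beta$ and $=_{\beta\eta}$ on linear terms
are then in $\PT$. So for the problems (1)--(3) only hardness has to
be proved. Hardness is understood with respect to many-one reductions
computable in logarithmic space.

We will study closed terms by applying them to variables. The
following lemma lets us return to the closed terms without using
$\eta$.

\statement{Abstraction Lemma}{Let $M$ be a closed linear term, and
let $T$ be built by application from the distinct variables
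$x_1,\ldots,x_m$, where $m\geq 2$. Suppose $T$ is not of the form
$T'x_m$. If $Mx_1\ldots x_m\red T$, then
$M=_\beta\lambda x_1\ldots x_m.T$.}

\pf Write the $\beta$-normal form of $M$ as $\lambda x_1\ldots
x_l.N$, where $N$ is not an abstraction. If $l>m$, then the normal
form of $Mx_1\ldots x_m$ is an abstraction. If $l<m$, then it is
$Nx_{l+1}\ldots x_m$. Neither of these can be $T$. So $l=m$ and $N$
is $T$.\fin

\section{Rows and links}

We define the $\B$-terms $\B_k$, for $k\geq 1$, by
\[
\B_1=\B,\hspace{4em}\B_{k+1}=\B\,\B_k.
\]
These are the \emph{monomials} of \cite{IN20}. Their behaviour is
well known.

\statement{Link Lemma}{For $k\geq 1$ and all terms
$T_0,\ldots,T_{k+1}$, we have
\[
\B_k\,T_0\ldots T_{k+1}\red T_0\ldots T_{k-1}(T_kT_{k+1}).
\]}

\pf For $k=1$ this is the definition of $\B$. In the induction step,
$\B\,\B_k\,T_0T_1\ldots T_{k+2}$ reduces to $\B_k(T_0T_1)T_2\ldots
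T_{k+2}$, and we apply the induction hypothesis.\fin

Consider now a fixed finite sequence of \emph{leaves}. The first $n$
leaves are called \emph{instructions}. Each of them is an occurrence
of $\I$ or of some $\B_k$, which we treat as indivisible. The
remaining leaves are distinct variables. A \emph{tree} is a term
built by application from consecutive leaves, taken in their order. A
\emph{row} is a sequence of trees $T_0,\ldots,T_m$ that together
contain, in their order, all the leaves from some point on. The tree
$T_k$ is at \emph{position} $k$, so positions are counted from $0$.
The row \emph{stands for} the term $T_0T_1\ldots T_m$.

There are two operations on rows. To \emph{open} a row is to replace
its first tree, as long as this is an application $ST$, by the two
trees $S,T$. This does not change the term for which the row stands,
and it ends when the first tree is a leaf. To \emph{link} at position
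$k$ is to replace the two trees at the positions $k$ and $k+1$ by the
single tree that is their application.

Suppose the first leaf $p$ of a row is an instruction. A \emph{step}
consists of the following. We open the row and delete $p$. What
remains is called the \emph{argument row} of the step. If $p$ is
$\I$, then the argument row is the result of the step. If $p$ is
$\B_k$, then the result is obtained from the argument row by linking
at position $k$. The step is defined when the argument row has at
least one tree in the first case, and at least $k+2$ trees in the
second.

By the Link Lemma, the term for which a row stands reduces to the
term for which the result of the step stands. A \emph{run} is a
sequence of $n$ steps starting from a row that contains all the
leaves. Its last row contains only variables, so it stands for the
normal form of the initial term.

Note that a run deletes the instructions from left to right, whatever
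links are made on the way. Only the bracketing is not known in
advance.

\section{Circuits and zones}

We use the following theorem, which goes back to Ladner \cite{L75}
(see \cite{GHR95}, Theorem 6.2.1). Suppose we are given a list of
Boolean gates, each of which is a constant, or the negation,
conjunction or disjunction of earlier gates in the list. It is
$\PT$-complete to decide whether the last gate has the value $1$.

By a \emph{circuit} we mean here a list of \emph{lines} $1,\ldots,s$
with values $v_1,\ldots,v_s\in\{0,1\}$, where each line $j$ is of one
of two kinds. Either it is a \emph{constant}, or it is an
\emph{implication} with two \emph{premises} $a<b<j$, in which case
$v_j$ is $v_a\rightarrow v_b$. Note that the antecedent must come
before the consequent.

\statement{Circuit Lemma}{It is $\PT$-complete to decide whether the
last line of a circuit has the value $1$.}

\pf To obtain the negation of a line $b$, append a line with the
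constant $0$, and then the implication from $b$ to this new line. To
obtain $\neg(v_a\wedge v_b)$, append the negation of $b$, and then
the implication from $a$ to this negation. In both cases the
antecedent comes before the consequent. Conjunction and disjunction
are definable from these two operations. So each gate is replaced by
a bounded number of lines.\fin

Each line will be represented by a short stretch of a row. A
\emph{blank zone} consists of four consecutive trees
\[
e,\;\;E,\;\;f,\;\;h,
\]
where $e$, $f$ and $h$ are instructions, and $E$ is the tree
$q_0q_1\ldots q_r$ made of $r+1$ instructions, for some $r\geq 0$. We
keep the name \emph{zone} for the trees that contain these leaves
after links have been made among them.

Take any stretch of at least three consecutive trees in a row. To
\emph{write} the bit $c$ into this stretch is to link at position
$1-c$, counted from the beginning of the stretch. So writing $1$
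links its first two trees, and writing $0$ links its second and
third.

\statement{Zone Lemma}{Suppose that first the bit $a$ and then the
bit $b$ have been written into a blank zone, and that the zone is at
the beginning of a row. Suppose that the steps deleting its
instructions make links only to the right of the zone. Then, in the
step that deletes $q_t$, where $0\leq t\leq r$, the zone contributes
to the argument row exactly
\[
(r-t)+1+(a\rightarrow b)
\]
trees.}

\pf The four cases are in the following table, where commas separate
trees.
\begin{center}
\begin{tabular}{c|c|c|c}
$a$ & $b$ & the zone after writing $a$ and $b$ & the zone after
deleting $e$\\[.5ex]
\hline
1 & 1 & $(eE)f,\;\;h$ & $E,\;\;f,\;\;h$\\[.3ex]
1 & 0 & $eE,\;\;fh$ & $E,\;\;fh$\\[.3ex]
0 & 1 & $e(Ef),\;\;h$ & $Ef,\;\;h$\\[.3ex]
0 & 0 & $e,\;\;(Ef)h$ & $(Ef)h$
\end{tabular}
\end{center}
The next step opens the row. If $(a,b)$ is $(1,0)$, then the zone
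becomes $q_0,\ldots,q_r,fh$. In the other three cases it becomes
$q_0,\ldots,q_r,f,h$. So $q_r$ is followed in the zone by
$1+(a\rightarrow b)$ trees. The steps that delete $q_0,\ldots,q_r$
change nothing else in the zone.\fin

We will now assemble zones into a row that evaluates a circuit. The
zones are followed by a sequence of distinct variables, called the
\emph{tail}. Some disjoint triples of consecutive variables of the
tail are designated as \emph{registers}, and to each register is
assigned a line, its \emph{source}. The tail may moreover end with a
designated segment called the \emph{dump}, disjoint from the
registers. The zones, the registers, the dump and the remaining
variables, taken one by one, are the \emph{parts} of the row.

A \emph{use} of the line $j$ is an implication that has $j$ as a
premise, or a register whose source is $j$. The line $j$ gets a zone
$Z_j$ in which $r$ is the number of uses of $j$. We match the
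instructions $q_1,\ldots,q_r$ of $Z_j$ with these uses, taken from
left to right. These instructions are the \emph{writers} of $Z_j$.
The \emph{target} of a writer is the zone of the implication, or the
register, with which it is matched. The instructions $e$, $q_0$, $f$
and $h$ are \emph{idle}. As before, $n$ is the total number of
instructions. If there is a dump, we let it have $2n+2$ variables.

The \emph{initial row} consists of $Z_1,\ldots,Z_s$, followed by the
variables of the tail. If $j$ is an implication, then $Z_j$ is blank.
If $j$ is the constant $c$, then the bits $1$ and $c$ have already
been written into $Z_j$, in that order. (Note that $1\rightarrow c$
is $c$.)

It remains to say which terms the instructions are. Let $p$ be an
instruction of $Z_j$. For a part to the right of $Z_j$ other than the
dump, its \emph{size at} $p$ is the number of its trees in the
initial row, minus the number of writers to the left of $p$ that have
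this part as their target. For any part $Y$ to the right of $Z_j$,
let $w(p,Y)$ be the sum of the sizes at $p$ of the parts strictly
between $Z_j$ and $Y$. Then we stipulate the following:
\begin{itemize}
\item[] the writer $q_t$ with the target $Y$ is $\B_k$ for
$k=(r-t)+2+w(q_t,Y)$;
\item[] if there is no dump, every idle instruction is $\I$;
\item[] if there is a dump $D$, the idle instruction $p$ is $\B_k$
for $k=n+w(p,D)$.
\end{itemize}

These numbers are obtained by counting in the description of the
circuit and of the tail, and no line has to be evaluated in order to
find them. They are polynomially bounded, and the length of $\B_k$ is
linear in $k$. So the initial row can be produced in logarithmic
space.

\statement{Simulation Lemma}{The run from the initial row is defined.
Every link made in it joins two trees of a single part, which lies to
the right of the zone containing the deleted instruction. Every
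writer of $Z_j$ writes $v_j$ into its target. If there is a dump,
then an idle instruction links at position $n-u$ of the dump, where
$u$ is the number of trees that its zone contributes to the argument
row.}

\pf We proceed by induction on the number of steps. Suppose the
assertions hold for the steps before the one that deletes the
instruction $p$ of $Z_j$. Then the argument row of this step consists
of the $u$ remaining trees of $Z_j$, followed by the later parts.
Each later part other than the dump has lost one tree for each
earlier writer that has it as target, and no other tree. So the
number of its trees is its size at $p$. Hence every later part $Y$
begins at position $u+w(p,Y)$.

If $j$ is an implication with the premises $a<b$, then exactly two
writers have the target $Z_j$. One is in $Z_a$ and the other is in
$Z_b$. They have been deleted in that order, before any instruction
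of $Z_j$. By the induction hypothesis, they wrote first $v_a$ and
then $v_b$. If $j$ is a constant, then $1$ and $v_j$ were written at
the outset. In both cases, the implication between the two bits in
$Z_j$ is $v_j$.

Let $p$ be the writer $q_t$, with the target $Y$. The Zone Lemma
gives $u=(r-t)+1+v_j$. Counted from the beginning of $Y$, the link is
therefore made at position
\[
\big((r-t)+2+w(p,Y)\big)-\big(u+w(p,Y)\big)=1-v_j.
\]
The part $Y$ is either a zone into which at most one bit has been
written, or a register into which nothing has been written. So it has
at least three trees, the link is within $Y$, and it writes $v_j$.

Let $p$ be idle. If there is no dump, then no link is made, and the
argument row is not empty, since it contains the tail. If there is a
dump $D$, then the link is made at position
\[
\big(n+w(p,D)\big)-\big(u+w(p,D)\big)=n-u,
\]
counted from the beginning of $D$. This number lies between $0$ and
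$n$. Fewer than $n$ links have been made so far, so $D$ has more than
$n+2$ trees, and the link is within $D$.\fin

We record one more consequence of this proof. The trees that remain
of $Z_j$ at any step are determined, up to the names of their leaves,
by $r$, by the two bits written into $Z_j$, and by the number of
instructions already deleted from $Z_j$. In particular, the number
$u$ is determined by these data.

\section{Conversion with $\B$ and $\I$}

When $\I$ is available, the idle instructions leave no trace, and the
whole run is summed up in a single pair of brackets.

\statement{Proposition 1}{It is $\PT$-complete to decide whether a
$\B\I$-term is $\beta$-convertible with $\B$. The same holds for
$\beta\eta$-conversion.}

\pf Take a circuit with the last line $s$. Let the tail consist of
one register $x,y,z$, with the source $s$, and let there be no dump.
The initial row stands for a term $Mxyz$, where $M$ is a $\B\I$-term
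computable from the circuit in logarithmic space. By the Simulation
Lemma,
\[
Mxyz\red x(yz)\;\;\mbox{if }v_s=0,\hspace{3em}
Mxyz\red xyz\;\;\mbox{if }v_s=1.
\]
In the first case, $M=_\beta\B$ by the Abstraction Lemma. In the
second case, $Mxyz$ and $\B xyz$ have different $\beta\eta$-normal
forms, so $M$ and $\B$ are not even $\beta\eta$-convertible. We
conclude by the Circuit Lemma, since $\PT$ is closed under
complement.\fin

Since $\B\I$-terms are planar, we obtain the statement conjectured in
\cite{DMNZ}.

\statement{Corollary}{The $\beta$-convertibility problem for planar
terms is $\PT$-complete. It remains so when one of the two terms is
fixed to be $\B$.}

Every linear term has a simple type (see \cite{H89}). So nothing
changes if only typable terms are admitted, provided the types are
not part of the input.

\section{Conversion with $\B$ alone}

Without $\I$, every instruction must make a link. The links of the
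idle instructions accumulate in the dump, and where they fall depends
on the values of the lines. So we cannot predict the normal form
without evaluating the circuit. Instead, we compare two terms that
fill the dump in the same way.

\statement{Proposition 2}{It is $\PT$-complete to decide whether two
$\B$-terms are $\beta$-convertible. The same holds for
$\beta\eta$-conversion.}

\pf Take a circuit with the last line $s$, and append a line $s+1$
with the constant $1$. Let the tail consist of a variable $x$, a
register $R_1$, a register $R_2$ and a dump, in that order. We form
two initial rows, which differ in the sources of the registers:
\begin{center}
\begin{tabular}{c|c|c}
 & source of $R_1$ & source of $R_2$\\[.5ex]
\hline
first row & $s$ & $s+1$\\[.3ex]
second row & $s+1$ & $s$
\end{tabular}
\end{center}
Every line has the same number of uses in the two rows. So they have
the same number $n$ of instructions, and the same tail $\vec{x}$.
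They stand for terms $M\vec{x}$ and $M'\vec{x}$, where $M$ and $M'$
are $\B$-terms computable in logarithmic space.

In the two runs, each zone receives the same two bits. By the remark
at the end of Section~4, the number $u$ is then the same at
corresponding steps. By the Simulation Lemma, the two dumps coincide
after every step. At the end of the first run, $v_s$ has been written
into $R_1$ and $1$ into $R_2$. At the end of the second, $1$ has been
written into $R_1$ and $v_s$ into $R_2$.

Both final rows begin with the tree $x$. So the terms for which they
stand are the same if and only if the rows are the same, and this is
the case if and only if $v_s=1$. These terms contain no abstraction,
and hence they are $\beta\eta$-normal. So if $v_s=0$, then $M$ and
$M'$ are not $\beta\eta$-convertible.

Suppose $v_s=1$. Let $x_1,\ldots,x_m$ be the variables of the tail up
to the last one that lies in a tree formed by a link. This last
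variable is in the dump, because there are idle instructions, and so
$m$ is the same for the two runs. The Link Lemma needs no argument to
the right of the two trees that are linked. Hence both runs remain
defined when the variables after $x_m$ are omitted. It follows that
$Mx_1\ldots x_m$ and $M'x_1\ldots x_m$ reduce to the same term $T$,
whose last argument is not a variable. By the Abstraction Lemma, both
$M$ and $M'$ are $\beta$-convertible with
$\lambda x_1\ldots x_m.T$.\fin

The runs in this proof use only the rule $\B XYZ\rightarrow X(YZ)$.
This rule shortens terms and has no critical pairs, so its normal
forms are unique and computable in polynomial time. Hence the word
problem for the single equation $\B xyz=x(yz)$, on terms built from
$\B$ and variables, is $\PT$-complete too.

\section{Conversion of bridgeless terms}

The terms of the last two sections are full of closed subterms, since
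every instruction is closed. We will now give each instruction a free
variable of its own, placed at the head of its body. Such a variable
blocks all further application from the outside. So the instruction
must take in the whole of its argument row, whose length depends on
the values of the lines. We therefore let it ask for more arguments
than there can be. The missing ones become bound variables, which are
added to the dump.

\statement{Proposition 3}{It is $\PT$-complete to decide whether two
closed bridgeless planar terms are $\beta$-convertible. The same
holds for $\beta\eta$-conversion.}

\pf Take the two initial rows from the proof of Proposition~2. They
have the same number $L$ of trees. For $0\leq i\leq n$, let
$N_i=L+in$. Let $y_1,\ldots,y_n$ be new variables. In each of the two
rows, if the $i$-th instruction is $\B_k$, we replace it by the term
\[
U_i=\lambda z_0\ldots z_{N_i}.\;
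y_i\,\big(z_0\ldots z_{k-1}\,(z_kz_{k+1})\,z_{k+2}\ldots
z_{N_i}\big).
\]
(It will be seen in a moment that $k+1\leq N_i$.) Let $Q$ and $Q'$ be
the terms for which the two new rows stand. They are computable in
logarithmic space.

To follow their reduction, we modify the $i$-th step of a run. Before
the link is made, new variables are appended to the argument row
until it has $N_i+1$ trees. These variables are counted as belonging
to the dump. Positions are counted from the left, and the proof of
the Simulation Lemma uses only a lower bound on the size of the dump.
So that lemma holds for the modified runs.

We must check that the argument row is never too long. Before the
$i$-th step the row has $N_{i-1}$ trees. This holds for $i=1$ by
definition, and each modified step ends with $N_i+1-1$ trees. The
first tree lies within a zone, so it has at most $n$ leaves, and
opening adds fewer than $n$ trees. Hence the argument row
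$T_0,\ldots,T_m$ has $m<N_i$. Since the link falls within this row,
we also have $k+1\leq m<N_i$. Now
\[
U_i\,T_0\ldots T_m\;\red\;
\lambda z_{m+1}\ldots z_{N_i}.\;
y_i\,\big(T_0\ldots T_{k-1}\,(T_kT_{k+1})\,T_{k+2}\ldots
T_m\,z_{m+1}\ldots z_{N_i}\big),
\]
and the argument of $y_i$ is the term for which the result of the
modified step stands. By continuing inside this argument, we obtain
\[
Q\;\red\;\lambda\vec{z}_1.\,y_1\big(\lambda\vec{z}_2.\,y_2\big(\ldots
\lambda\vec{z}_n.\,y_n(T)\ldots\big)\big),
\]
where $\vec{z}_i$ is the list of variables appended in the $i$-th
step, and $T$ is the term for which the final row stands. We have an
analogous reduction for $Q'$.

The length of $\vec{z}_i$ depends only on $N_{i-1}$, on $N_i$, and on
the number of trees added by opening in the $i$-th step. By the
remark at the end of Section~4, this last number is the same in the
two runs. So the same variables may be appended in both, and, as
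before, the two dumps coincide after every step. If $v_s=1$, then the
registers coincide at the end as well, and hence $Q=_\beta Q'$.

Conversely, suppose $Q=_{\beta\eta}Q'$. Substitute $\I$ for every
$y_i$. By the Link Lemma and $\eta$, this turns $U_i$ into a term
$\beta\eta$-convertible with the instruction it replaced. So
$M\vec{x}=_{\beta\eta}M'\vec{x}$, for $M$ and $M'$ as in the proof of
Proposition~2. That proof shows that $v_s=1$.

It remains to close the terms. Each $U_i$ is planar, and each of its
subterms has a free variable, since every abstraction in it contains
$y_i$. Hence $Q$ and $Q'$ are planar, and none of their subterms is
closed. In both, the free variables from left to right are
$y_1,\ldots,y_n$ followed by $\vec{x}$. So
\[
\lambda y_1\ldots y_n\vec{x}.Q\hspace{2em}\mbox{and}\hspace{2em}
\lambda y_1\ldots y_n\vec{x}.Q'
\]
are closed, planar and bridgeless. For either notion of conversion,
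they are convertible if and only if $Q$ and $Q'$ are, that is, if and
only if $v_s=1$.\fin

Let us compare the three results. With $\B$ and $\I$, it is already
$\PT$-hard to check a term against one fixed normal form. With $\B$
alone, and with bridgeless terms, we have compared two terms neither
of which is normal, because the normal form retains traces of the
whole computation. We do not know whether these two problems remain
$\PT$-complete when one of the terms is given in normal form. We also
leave open for which single $\B$-terms $X$ other than $\B$, such as
$\B\B$ or $\B\B\B$, the conversion of terms built from $X$ alone is
$\PT$-complete.

\end{document}
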